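# Baire ideals are exactly the countably generated ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Kadets, Pérez and Solecki introduced Baire ideals and characterized them by conditions on trees. By two separate constructions, they proved that an analytic ideal or a P-ideal is Baire if and only if it is countably generated. We prove this equivalence for every ideal, by one argument of a few lines. We also simplify the proof of their tree characterization, for every weight, and recover their refinement for Polish spaces.

## 1. Known and new results

An *ideal* $\mathcal I$ is a family of subsets of $\mathbb N=\{1,2,\dots\}$ that is closed under subsets and finite unions, contains all finite sets, and does not contain $\mathbb N$. A *basis* of $\mathcal I$ is a subfamily $\beta$ such that every $A\in\mathcal I$ is contained in some $B\in\beta$. The ideal is *countably generated* if it has a countable basis. All spaces below are nonempty.

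An *$\mathcal I$-cover* of a space $X$ is a family $(F(A))_{A\in\mathcal I}$ of nowhere dense sets with union $X$ that is *monotone*, meaning that $A\subseteq A'$ implies $F(A)\subseteq F(A')$. Following [1], $\mathcal I$ is *Baire for $X$* if $X$ has no $\mathcal I$-cover. It is a *Baire ideal* if it is Baire for every complete metric space.

### Previous results

The main results of Avilés, Kadets, Pérez and Solecki [1] are the following. We use the numbering of the arXiv version.

* **Classification** (Propositions 4.1 and 4.4). An analytic ideal or a P-ideal is Baire if and only if it is countably generated. In the analytic case, failure is witnessed by a Polish space. The P-ideal argument also applies to a wider class, recalled in Section 2.
* **Characterization** (Theorem 3.1). Being Baire for all complete metric spaces of weight at most $\kappa$ can be tested on $\kappa^{\mathbb N}$, and is equivalent to each of two conditions on trees. This is Theorem B below.

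For general ideals, [1, Proposition 2.3] obtains countable generation only from the assumption that $\mathcal I$ is Baire for every topological space of second category in itself. Whether every Baire ideal has a basis of size less than the pseudointersection number $\mathfrak p$ is left open there, even under Martin's Axiom.

The notion is discussed again in [2] and [3], and the latter quotes the analytic case. I know of no simpler proofs than those in [1], and of no earlier classification of all Baire ideals.

### What is new

**Theorem A.** *An ideal $\mathcal I$ is Baire if and only if it is countably generated. If it is not countably generated, the Hilbert space $\ell_2(\mathcal I)$ has an $\mathcal I$-cover by closed linear subspaces.*

This removes the hypotheses on the ideal from the classification and answers the question above affirmatively in ZFC. The proof is in Section 2.

Section 3 gives a simpler proof of the characterization. Section 4 recovers the Polish refinement for analytic ideals. There the construction is that of [1], and only its verification is shortened.

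No result of [1] is used. Beyond elementary topology, we need only Baire's theorem and Cantor's intersection theorem.

## 2. The classification

**Proof of Theorem A.** If $\mathcal I$ has a countable basis, every $\mathcal I$-cover has a countable subcover. So $\mathcal I$ is Baire by Baire's theorem.

Suppose that $\mathcal I$ has no countable basis. Let $\ell_2(\mathcal I)$ be the Hilbert space of square-summable functions $x\colon\mathcal I\to\mathbb R$, and put
$$
F(A)=\{x\in\ell_2(\mathcal I):\ x(B)=0\text{ for all }B\in\mathcal I\text{ with }B\supseteq A\}.
$$
This family is monotone, because enlarging $A$ removes constraints. Each $F(A)$ is a closed linear subspace that omits the unit vector $e_A$, so it is nowhere dense. Finally, the support of any $x\in\ell_2(\mathcal I)$ is countable, so it is not a basis of $\mathcal I$. Hence some $A\in\mathcal I$ is contained in no member of the support, which says that $x\in F(A)$. ∎

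**Comparison with [1].** Both constructions in [1] put into $F(A)$ the points that lie *below* $A$. A hypothesis on $\mathcal I$ is then needed to produce a complete space in which these sets are nowhere dense.

For analytic ideals, that space comes from a continuous parametrization. For P-ideals, it is a union of images of order intervals in a quotient of $\ell_\infty$. One must then prove that the images are closed, that their union is closed, and that each image is nowhere dense in a larger one.

Here $F(A)$ consists of the points with *no nonzero coordinate above* $A$. Completeness and nowhere density are then automatic, and the covering property restates the hypothesis.

The use of countable supports to cover a nonseparable space by nowhere dense sets is classical. The model example is $\omega_1^{\mathbb N}=\bigcup_{\alpha<\omega_1}\alpha^{\mathbb N}$ with $\omega_1$ discrete. See Štěpánek and Vopěnka [4] for coverings of this kind.

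### Consequences

**A single test space.** The same proof works in $\mathcal I^{\mathbb N}$, with $\mathcal I$ discrete and
$$
F(A)=\{(B_n)\in\mathcal I^{\mathbb N}:\ A\not\subseteq B_n\text{ for all }n\}.
$$
These sets are closed and monotone in $A$. They have empty interior, since any finite sequence can be continued by $A$. (This is the usual density argument for collapsing a cardinal.) If $\mathcal I$ is not countably generated, they cover the space.

Such an ideal contains an infinite set, so $|\mathcal I|=\mathfrak c$. Thus an ideal that is Baire for $\mathfrak c^{\mathbb N}$, with $\mathfrak c$ discrete, is countably generated and hence Baire. This is [1, Corollary 3.5], obtained without the tree characterization or the reflection argument of [1, Proposition 3.4].

**Generalized P-ideals.** Given an ideal $\mathcal I_0$, the paper [1] calls $\mathcal I$ a *P$(\mathcal I_0)$-ideal* if:

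* (I) for every sequence $(A_n)$ in $\mathcal I$ there is $A\in\mathcal I$ with $A_n\setminus A\in\mathcal I_0$ for all $n$;
* (II) for every $A\in\mathcal I$ there is $B\in\mathcal I$ with $B\setminus A\notin\mathcal I_0$.

It calls $\mathcal I$ *$\mathcal I_0$-tall* if every subset of $\mathbb N$ that is not in $\mathcal I_0$ contains a member of $\mathcal I\setminus\mathcal I_0$.

**Corollary** ([1, Propositions 4.4 and 4.6]). *A P$(\mathcal I_0)$-ideal $\mathcal I$ is not Baire. If it is also $\mathcal I_0$-tall, then no ideal $\mathcal J\supseteq\mathcal I\cup\mathcal I_0$ is Baire.*

*Proof.* By Theorem A it suffices to exclude countable bases. Applying (I) to a countable basis of $\mathcal I$ would contradict (II).

Suppose that $(J_n)$ is a basis of $\mathcal J$. Since $\mathbb N\setminus J_n\notin\mathcal J\supseteq\mathcal I_0$, tallness gives $A_n\in\mathcal I\setminus\mathcal I_0$ disjoint from $J_n$. Take $A$ as in (I), and $n$ with $A\subseteq J_n$. Then $A_n=A_n\setminus A\in\mathcal I_0$, a contradiction. ∎

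**A correction.** Proposition 2.1 of the arXiv version of [1] asserts, in particular, that an ideal with a basis of size less than $\mathfrak p$ is Baire. That assertion must be restricted to separable spaces, where a union of fewer than $\mathfrak p$ meager sets is indeed meager.

To see this, take the ideal generated by the finite sets and $\aleph_1$ almost disjoint infinite sets. It has a basis of size $\aleph_1$. It has no countable basis, because each of its members contains only finitely many of those infinite sets. By Theorem A it is not Baire, even when $\aleph_1<\mathfrak p$.

## 3. The characterization

Let $D$ be a discrete space. For a finite sequence $s\in D^{<\mathbb N}$, write $|s|$ for its length and $s^\frown d$ for its extension by $d\in D$. Write $t\succcurlyeq s$ if $t$ extends $s$. The sets $U_s=\{\sigma\in D^{\mathbb N}:\sigma\succcurlyeq s\}$ form a base of $D^{\mathbb N}$.

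Call $f\colon D^{<\mathbb N}\to\mathcal P(\mathcal I)$ a *labelling* if each $f(s)$ is closed under subsets and $f(s)\subseteq f(t)$ whenever $t\succcurlyeq s$. A *full branch* of $f$ is a $\sigma\in D^{\mathbb N}$ with $\bigcup_k f(\sigma|_k)=\mathcal I$.

**Theorem B** ([1, Theorem 3.1]). *Let $|D|=\kappa$ be infinite. The following are equivalent for an ideal $\mathcal I$.*

1. *$\mathcal I$ is Baire for every complete metric space of weight at most $\kappa$.*
2. *$\mathcal I$ is Baire for $D^{\mathbb N}$.*
3. *Every labelling with $\bigcup_{t\succcurlyeq s}f(t)=\mathcal I$ for all $s$ has a full branch.*
4. *Every labelling with $\bigcup_{d}f(s^\frown d)=\mathcal I$ and $\bigcap_d f(s^\frown d)=f(s)$ for all $s$ has a full branch.*

*Proof.* The space $D^{\mathbb N}$ is completely metrizable of weight $\kappa$, so (1)⇒(2). The implication (3)⇒(4) is immediate.

(2)⇒(3), as in [1]. The open sets $G(A)=\bigcup\{U_s:A\in f(s)\}$ are dense and decrease as $A$ grows. By (2) they have a common point, and such a point is a full branch.

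(4)⇒(1). Let $X$ be a complete metric space of weight at most $\kappa$, and let $(F(A))_{A\in\mathcal I}$ be a monotone family of nowhere dense subsets of $X$. Let $(C_d)_{d\in D}$ list, with repetitions allowed, the closures of the nonempty members of a base. Let $K_\emptyset$ be any $C_d$, and define
$$
K_{s^\frown d}=
\begin{cases}
C_d&\text{if }C_d\subseteq K_s\text{ and }\operatorname{diam}C_d\le 2^{-|s|},\\
K_s&\text{otherwise.}
\end{cases}
$$
Then $f(s)=\{A\in\mathcal I:F(A)\cap K_s=\emptyset\}$ is a labelling, and it satisfies both conditions in (4):

* For each $A\in\mathcal I$, the nonempty open set $\operatorname{int}K_s\setminus\overline{F(A)}$ contains some $C_d$ of diameter at most $2^{-|s|}$. For this $d$ we have $A\in f(s^\frown d)$.
* The set $K_s$ is itself some $C_d$. For this $d$ we have $f(s^\frown d)=f(s)$.

Let $\sigma$ be a full branch. The nonempty closed sets $K_{\sigma|_k}$ decrease, and either they are eventually constant or their diameters tend to $0$. In both cases they have a common point $x$. Every $F(A)$ misses some $K_{\sigma|_k}$, so $x\notin\bigcup_A F(A)$. ∎

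**Comparison with [1].** The proof in [1] also uses nested sets. It represents the whole space by a tree of open sets $V_s$, constructs a surjection $\sigma\mapsto p_\sigma$ onto $X$, and derives the intersection condition in (4) from the identity $V_s=\{p_\sigma:\sigma\succcurlyeq s\}$.

The new point is to allow a step that leaves the set unchanged. This makes the intersection condition trivial, so the representation of $X$, the surjection and the identity are all unnecessary.

## 4. Polish witnesses

The space in Theorem A is nonseparable. For analytic ideals, [1] obtains a Polish space, and we include a proof so that the classification is recovered at full strength. An ideal is *analytic* if, as a subset of $2^{\mathbb N}$, it is a continuous image of $\mathbb N^{\mathbb N}$.

**Proposition C** ([1, Proposition 4.1]). *If $\mathcal I$ is analytic and not countably generated, then some Polish space has an $\mathcal I$-cover.*

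*Proof.* Let $g$ map $Z=\mathbb N^{\mathbb N}$ continuously onto $\mathcal I$. The closed sets $Z_A=\{z:g(z)\subseteq A\}$, for $A\in\mathcal I$, are monotone in $A$ and cover $Z$. Call a set *small* if countably many $Z_A$ cover it. By hypothesis, $Z$ is not small.

The union $W$ of all small open sets is small, by second countability. So $X=Z\setminus W$ is nonempty and closed, hence Polish. If $U\subseteq Z$ is open and $U\cap X\subseteq Z_A$, then $U\subseteq W\cup Z_A$ is small, so $U\cap X=\emptyset$. Thus the sets $X\cap Z_A$ are nowhere dense in $X$ and form an $\mathcal I$-cover. ∎

As in [1, Corollary 3.2], a Polish witness for any ideal can be replaced by $2^{\mathbb N}$. Let $q_1,q_2,\dots$ list the eventually zero binary sequences, and let $Y$ be their complement in $2^{\mathbb N}$. Reading off the gaps between ones identifies $Y$ with $\mathbb N^{\mathbb N}$. So, if some Polish space has an $\mathcal I$-cover, Theorem B gives an $\mathcal I$-cover $F$ of $Y$. Then
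$$
A\longmapsto F(A)\cup\{q_n:\{1,\dots,n\}\subseteq A\}
$$
is monotone and covers $2^{\mathbb N}$. Its values are nowhere dense, because $A\ne\mathbb N$ and so only finitely many points are added to $F(A)$.
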